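\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\Fol}{\mbox{\rm F\o l}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\PP}{\mathrm{PP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}


\begin{document}

\title{On the space of left-orderings of groups with moderate F\o lner function and of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finitely generated group with infinitely many left-orderings has no isolated one, unless its F\o lner function eventually exceeds every iterated exponential. We also prove that the space of left-orderings of Thompson's group $F$ is a Cantor set. Both facts are instances of one theorem, which contains the theorem of Rivas and Tessera on virtually solvable groups.
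\end{abstract}

\section{Introduction}

The left-orderings of a group $G$ form a compact, totally disconnected space $\LO(G)$, metrizable when $G$ is countable \cite{sikora}. It is finite for an explicit family of solvable groups found by Tararin \cite{kopytov}, and uncountable for every other left-orderable group \cite{linnell}. In the second case it may still have isolated points, as happens for braid groups \cite{dd}.

Navas ruled out this behavior for groups of subexponential growth \cite{navas}, and Rivas and Tessera did so for countable virtually solvable groups \cite{RT}. The latter authors asked whether it can occur for an amenable group; see also \cite[Question 5]{icm}. The case of Thompson's group $F$ is recorded as open in \cite[Example 2.2.28]{DNR}. In this paper we replace solvability by a weak quantitative form of amenability, and we settle the case of $F$.

Put $\exp_0(n)=n$ and $\exp_{d+1}(n)=2^{\exp_d(n)}$. We call the F\o lner function of a finitely generated group $G$ (see \S\ref{sec folner}) \emph{moderate} if, for some $d$, the inequality $\Fol_G(n)\le\exp_d(n)$ holds for infinitely many $n$. We write $\PP$ for the group of increasing homeomorphisms of $\R$ that are piecewise projective with finitely many pieces. It contains $F$. Free subgroups and free subsemigroups always have rank two.

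Let $\mathcal C$ be the smallest class of groups that contains $\PP$ and all finitely generated groups with moderate F\o lner function, and has the following closure properties.
\begin{enumerate}
\item[(i)] It is closed under subgroups, quotients, directed unions and finite direct products.
\item[(ii)] If $G/N\in\mathcal C$, and $N$ has an ascending (possibly transfinite) series of normal subgroups of $G$ whose factors have no free subsemigroups, then $G\in\mathcal C$.
\item[(iii)] If $N\in\mathcal C$ and $G/N$ is a torsion group, then $G\in\mathcal C$.
\end{enumerate}

\begin{thm}\label{main}
Let $G$ be a left-orderable group in $\mathcal C$. Then $\LO(G)$ is finite or has no isolated points. In particular, for countable $G$ it is finite or a Cantor set.
\end{thm}

The two families generating $\mathcal C$ give the statements of the abstract.

\begin{cor}\label{cor folner}
Let $G$ be a finitely generated group such that $\LO(G)$ is infinite and has an isolated point. Then, for every $d$, we have $\Fol_G(n)>\exp_d(n)$ for all large $n$.
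\end{cor}

\begin{cor}
The space $\LO(F)$ is a Cantor set. The same is true for every countable non-solvable subgroup of $\PP$.
\end{cor}

The closure properties recover the theorem of \cite{RT} and extend it.

\begin{cor}
The conclusion of Theorem \ref{main} holds for left-orderable groups of any cardinality that are locally virtually solvable or locally hyperabelian.
\end{cor}

We do not answer the question for all amenable groups, nor for all elementary amenable ones. For the latter, what is missing is a version of (iii) with $G/N$ infinite cyclic. Corollary \ref{cor folner} says that the F\o lner sets of a finitely generated amenable counterexample would have to be extremely large. It gives no information on $F$, which satisfies its conclusion by a theorem of Moore \cite{moore} and has recently been shown to be non-amenable \cite{openai}.

\subsection*{Remarks about the proof}

An isolated ordering in an infinite space of orderings yields an action on the line with a \emph{cusp}: a point with small stabilizer, at which some element has a parabolic fixed point. This step is an adaptation of the approximation argument of \cite[\S5]{RT}. Related descriptions of the dynamics of isolated orderings appear in \cite{MR,matsumoto}. Rivas and Tessera then use the derived series. Our groups need not have any useful normal subgroup, so we exclude cusps by other means.

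For $\PP$ we use elements with disjoint supports. For an amenable group we measure intervals by counting the points of a F\o lner set in them. Near a cusp these measurements tend to grow quickly in one direction. Their logarithms then form a measurement of the same kind, and repeating this gives a tower of exponentials. The scheme of monotonicity followed by a logarithm is due to Moore \cite{moore}, who used it for the binary trees attached to $F$. In place of trees we use the function from the Erd\H{o}s--Hajnal stepping-up lemma \cite{GRS}. The repetition requires elements that move the cusp and are close to the identity around it. When there are none, a separate counting argument gives the same bound.

\subsection*{Organization of the paper}

The results that we quote are collected in \S\ref{sec prelim}. Cusps are introduced in \S\ref{sec cusp}. They are excluded for piecewise projective groups in \S\ref{sec F}, and for groups with moderate F\o lner function in \S\ref{sec tower}. These two sections are independent. Theorem \ref{main} is deduced in \S\ref{sec proof}.

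\section{Preliminaries}\label{sec prelim}

\subsection{Isolated orderings and Tararin groups}\label{sec tararin}

An ordering is isolated when it is the only one that makes some finite set positive. An isolated ordering has finitely many convex subgroups, and its restriction to each of them is isolated \cite[\S2.1]{RT}. Its \emph{Conradian soul}, the largest convex subgroup on which it is Conradian, is non-trivial and has finitely many left-orderings. This is due to Navas \cite{navas} for countable groups and to Clay \cite[Theorem 1.2]{clay} in general. We need one more property of Conradian orderings: an ordering that is Conradian on a normal convex subgroup with Abelian quotient is itself Conradian \cite[\S2.1]{RT}.

Let $T\ne\{1\}$ be a left-orderable group with finitely many left-orderings. Tararin's theorem has the following consequences; see \cite[Theorem 5.2.1]{kopytov} and \cite[\S2.2]{RT}.
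\begin{itemize}
\item[(T1)] All left-orderings of $T$ have the same convex subgroups $\{1\}=T_0<\dots<T_m=T$.
\item[(T2)] Two left-orderings that give the same sign to an element of $T\setminus T_{m-1}$ are conjugate under $T$.
\end{itemize}

\subsection{Actions on the line}\label{sec line}

A \emph{line} is a Dedekind complete, densely ordered set without endpoints. Lines other than $\R$ are needed only for uncountable groups. All actions preserve the order. A \emph{domain} of an element, or of a group, is a component of the complement of its fixed set. An action on $\R$ is \emph{proximal} if every compact interval can be sent into every non-empty open interval.

We use three standard facts.
\begin{itemize}
\item[(D1)] A minimal action on $\R$ of a finitely generated group without free subgroups is proximal or conjugate to an action by translations. This combines the trichotomy for actions on the line with Margulis' theorem \cite{margulis}; see \cite{DNR} or \cite[\S\S1--2]{icm}.
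\item[(D2)] (H\"older; see \cite{ghys}.) Archimedean left-ordered groups are Abelian. A non-cyclic group acting freely on $\R$ has a unique minimal set. Either this set is nowhere dense, or it is $\R$ and the group is conjugate to a dense group of translations.
\item[(D3)] If $f$ and $g$ have domains $(a,b)$ and $(a',b')$ with $a<a'<b<b'$, then $\langle f,g\rangle$ contains a free subsemigroup. Indeed, suitable powers of $f$ and $g$ send $[a',b]$ to disjoint subintervals of itself.
\end{itemize}

\subsection{F\o lner functions}\label{sec folner}

Let $G$ have a finite symmetric generating set $S$. A finite non-empty set $\Phi\subset G$ is \emph{$n$-F\o lner} if $|\Phi s\setminus\Phi|\le|\Phi|/n$ for all $s\in S$. Writing $|g|$ for word length, we then have
\begin{equation}\label{eq folner}
\#\{x\in\Phi: xg\notin\Phi\}\le |g|\,|\Phi|/n\qquad(g\in G).
\end{equation}
The least size of an $n$-F\o lner set is $\Fol_G(n)$, which is $\infty$ if there is no such set.

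If $\Gamma$ is a quotient of a finitely generated subgroup of $G$, then $\Fol_\Gamma(n)\le\Fol_G(Cn)$ for some constant $C$. This is standard: intersect a F\o lner set with a suitable left coset of the subgroup, push its counting measure to $\Gamma$, and take a suitable level set. So having a moderate F\o lner function passes from $G$ to $\Gamma$, and does not depend on $S$.

\section{Isolated orderings and cusps}\label{sec cusp}

\subsection{Finding a cusp}

\begin{defi}
Let a group act on a line $X$. A point $p$ is a \emph{cusp} if
\begin{itemize}
\item[(C1)] some element $\gamma$ fixes $p$ and satisfies $\gamma y<y$ for all $y\neq p$ near $p$;
\item[(C2)] only finitely many subgroups have the form $\Stab(p)\cap\Stab(y)$ with $y\in X$.
\end{itemize}
We call $\gamma$ a \emph{parabolic element}. Its domains immediately to the left and right of $p$ are denoted $B^-$ and $B^+$, and $B=B^-\cup\{p\}\cup B^+$. A finitely generated group is \emph{cusped} if it has a faithful minimal action on $\R$ with a cusp.
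\end{defi}

Note that $\gamma$ contracts $B^+$ towards $p$, while $\gamma^{-1}$ contracts $B^-$ towards $p$.

\begin{lem}\label{lem sub}
Let $p$ be a cusp of an action on a line $X$, and let $a,b$ be elements with $ap\in B^+$ and $bp\in B^-$. Then $H=\langle\gamma,a,b\rangle$ has a cusped quotient in which the image of $\gamma$ is parabolic.
\end{lem}

\begin{proof}
The points $\gamma^nap$ and $\gamma^{-n}bp$ approach $p$ from the two sides. So the countable orbit $Hp$ is densely ordered without endpoints, and $H$ acts on its completion, which we identify with $\R$. The map $y\mapsto\sup_X\{q\in Hp:q<y\}$ from $\R$ to $X$ is equivariant, strictly increasing, and the identity on $Hp$. Hence (C2) holds in $\R$, and $\gamma y<y$ for all $y\ne p$ in $[bp,ap]$.

Let $\Lambda\neq\R$ be closed and invariant. It misses $p$, whose orbit is dense. The component of $\R\setminus\Lambda$ containing $p$ is preserved by $\gamma$, so it contains $[bp,ap]$. It is then preserved by $a$ and $b$, so it contains $Hp$ and equals $\R$. Thus the action is minimal, and we divide $H$ by its kernel.
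\end{proof}

\begin{prop}\label{prop cusp}
If $\LO(G)$ is infinite and has an isolated point, then some three-generated subgroup of $G$ has a cusped quotient.
\end{prop}

\begin{proof}
Let $\preceq$ be isolated, with Conradian soul $T$. Since $\LO(T)$ is finite, $T\ne G$. Let $K$ be the next convex subgroup. It acts transitively on the ordered set $K/T$, and we let $p$ be the coset $T$. Suppose a convex subset of $K/T$ contains $p$ and is equal to or disjoint from each of its translates. Its stabilizer is a convex subgroup between $T$ and $K$, so the subset is $\{p\}$ or $K/T$.

If $K/T$ were not densely ordered, we could apply this to the set of points at finite distance from $p$. Then $T$ would be normal in $K$ with cyclic quotient, and $\preceq$ would be Conradian on $K$, which is false. So the completion $X$ of $K/T$ is a line. The same observation, applied to a complementary component of a closed invariant set, shows that $K$ acts minimally on $X$.

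Some $g\in K$ acts non-trivially and has a fixed point. Otherwise $T$ acts trivially, $K/T$ is an Archimedean group, and $\preceq$ is again Conradian on $K$. After conjugating $g$, and inverting it if necessary, we have a domain $U\ni p$ of $g$ whose points tend under $g^n$ to an endpoint $e\in X$.

Say that an ordering of $K$ is \emph{based at} $y\in X$ if all elements that move $y$ to the right are positive. One such ordering, denoted $\preceq_y$, is obtained by using $\preceq$ on $\Stab(y)$. The ordering $\preceq$ is based at $p$, and it is based at no other point $y\in U$. To see this, choose $f$ with $fe$ strictly between $p$ and $y$. For large $n$, the element $fg^n$ moves $p$ and $y$ in opposite directions.

Let $S$ be a finite set of positive elements that isolates $\preceq$ in $\LO(K)$. Let $V\subset U$ be a neighborhood of $p$ whose points are moved to the right by all of $S\setminus T$. By the previous paragraph,
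\begin{itemize}
\item[($*$)] no ordering based at a point of $V\setminus\{p\}$ agrees with $\preceq$ on $T$.
\end{itemize}
Take a positive $\gamma\in T\setminus T_{m-1}$. By (T2), there is a finite set $E\subset T$ such that every ordering of $T$ with $\gamma$ positive is conjugate to $\preceq|_T$ by an element of $E$. Let $y\neq p$ be so close to $p$ that $Ey\subset V$. If $\gamma y\ge y$, then $\gamma$ is positive for $\preceq_y$. The conjugate of $\preceq_y$ by a suitable $t\in E$ is based at $ty$ and agrees with $\preceq$ on $T$, against ($*$). This proves (C1).

For every $y\in X$, the subgroup $T\cap\Stab(y)$ is convex in $T$ for $\preceq_y$. By (T1) it is one of the $T_i$, which proves (C2). Minimality provides the elements $a,b$ needed in Lemma \ref{lem sub}.
\end{proof}

\subsection{Cusped groups without free subgroups}\label{sec nofree}

In this subsection $\Gamma$ is cusped and has no free subgroup. Its action is proximal by (D1). We write $\Gamma_p$ for the stabilizer of the cusp and put
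\[
\Sigma=\bigcup_{t\in\Gamma_p\setminus\{1\}}\Fix(t).
\]

\begin{lem}\label{lem conj}
The set $\Sigma$ is closed and nowhere dense. If $m_1,\dots,m_k$ are non-trivial elements, each with a fixed point, then there is $g\in\Gamma$ such that every $gm_jg^{-1}$ moves $p$ and has a fixed point in $B^+$. The same holds for $B^-$.
\end{lem}

\begin{proof}
By (C2), only finitely many sets occur in the union defining $\Sigma$. None of them is $\R$, so some compact interval around $p$ lies in none of them. If some $t\in\Gamma_p\setminus\{1\}$ fixed an open interval pointwise, then by proximality a conjugate of $t$ would fix this compact interval pointwise. That conjugate would belong to $\Gamma_p\setminus\{1\}$, a contradiction.

For the second statement, let $g$ send a fixed point of each $m_j$ into an open interval contained in $B^+\setminus\Sigma$. A non-trivial element with a fixed point outside $\Sigma$ cannot fix $p$.
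\end{proof}

\begin{lem}\label{lem cross}
Suppose that $m^+$ and $m^-$ move $p$ and have fixed points in $B^+$ and $B^-$ respectively. For all large $i$, the group $\langle\gamma^im^+\gamma^{-i},m^-\rangle$ contains a free subsemigroup.
\end{lem}

\begin{proof}
Let $U^\pm$ be the domain of $m^\pm$ containing $p$. The right endpoint of $\gamma^iU^+$ decreases to $p$. Its left endpoint is eventually smaller than any given point of $B^-$, in particular than the left endpoint of $U^-$. Now apply (D3).
\end{proof}

\begin{cor}\label{cor normal}
Every non-trivial normal subgroup of $\Gamma$ contains a non-trivial element with a fixed point, and contains a free subsemigroup. Two non-trivial normal subgroups never commute.
\end{cor}

\begin{proof}
Suppose a normal subgroup $M\neq\{1\}$ acts freely. If $M$ is cyclic, its generator $m$ with $mp>p$ is central in $\Gamma$. Then $[p,mp]$ cannot be sent into its own interior, against proximality. If $M$ is not cyclic, its unique minimal set is $\Gamma$-invariant, hence equal to $\R$. By (D2) we may assume that $M$ is a dense group of translations. Its normalizer then consists of affine maps, and no affine map satisfies (C1).

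So $M$ does not act freely. The remaining statements follow from Lemmas \ref{lem conj} and \ref{lem cross}.
\end{proof}

\section{Piecewise projective groups}\label{sec F}

The group $\PP$ has no free subgroup. This was proved by Monod \cite{monod}, following Brin and Squier \cite{BS}. The results of \S\ref{sec nofree} therefore apply to any cusped quotient of a subgroup of $\PP$.

\begin{prop}\label{prop PP}
No finitely generated subgroup of $\PP$ has a cusped quotient.
\end{prop}

\begin{proof}
Let $\pi:H\to\Gamma$ be such a quotient, and choose $\tilde\gamma\in H$ with parabolic image. Elements of $H$ act piecewise projectively, and their images under $\pi$ act on the line containing the cusp. We begin with two observations.

First, \emph{$\pi$ factors through the restriction of $H$ to one of its domains $I$}. Indeed, $H$ has finitely many domains. Let $N_1,\dots,N_k$ be the kernels of the restrictions to them. The iterated commutator $[\dots[N_1,N_2],\dots,N_k]$ lies in $\bigcap_jN_j=\{1\}$. By Corollary \ref{cor normal}, some $\pi(N_j)$ must be trivial.

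Second, \emph{some $m\in H$ has compactly supported restriction to $I$, while $\pi(m)$ is non-trivial and has a fixed point}. Indeed, the germs of $H$ at each end of $I$ form a metabelian group, so every element of the second derived subgroup $H''$ is trivial near both ends. By Corollary \ref{cor normal}, $\Gamma$ has no non-trivial Abelian normal subgroup, so $\pi(H'')\neq\{1\}$. The same corollary gives $m\in H''$.

Replace $H$ by its restriction to $I$, extended by the identity. Let $D$ be the boundary of $\Fix(\tilde\gamma)$, a finite set. As $H$ has no fixed point in $I$, there are $|D|+1$ conjugates of $m$ with disjoint supports. By Lemma \ref{lem conj}, we can conjugate them all by one element so that their images move $p$ and have fixed points in $B^+$. Their supports remain disjoint, so one of them fixes $D$ pointwise. This element or its inverse is an element $a$ that fixes $D$ and satisfies $\pi(a)p\in B^+$. Likewise there is $b$ fixing $D$ with $\pi(b)p\in B^-$.

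By Lemma \ref{lem sub}, the group $\langle\tilde\gamma,a,b\rangle$ again has a cusped quotient in which the image of $\tilde\gamma$ is parabolic. Apply the two observations to this group. The new interval $I$ is disjoint from $D$, and $\tilde\gamma$ is not the identity on it. Hence $\tilde\gamma$ has no fixed point in $I$. Use Lemma \ref{lem conj} to choose conjugates $m^\pm$ of the new element $m$ whose images satisfy the hypotheses of Lemma \ref{lem cross}. For large $i$, the elements $\tilde\gamma^im^+\tilde\gamma^{-i}$ and $m^-$ have disjoint supports in $I$. Their images commute, which contradicts Lemma \ref{lem cross}.
\end{proof}

\section{F\o lner sets near a cusp}\label{sec tower}

This section proves the following bound.

\begin{thm}\label{thm tower}
Let $\Gamma$ be a cusped group. For every $d$, we have $\Fol_\Gamma(n)\ge\exp_d(n)$ for all large $n$.
\end{thm}

We may assume that $\Gamma$ is amenable, so that \S\ref{sec nofree} applies. Let $\Phi$ be an $n$-F\o lner set, and let $\mathbb P$ be the uniform probability on it. The letter $C$ denotes constants that depend on neither $n$ nor $\Phi$. A property of $x\in\Gamma$, possibly depending on $\Phi$, holds \emph{typically} if it fails with probability at most $C/n$. A fixed finite number of typical properties typically hold together. By \eqref{eq folner}, if a property typically holds at $x$, then for each fixed $g$ it typically holds at $xg$.

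The proof has two cases, according to whether the following elements exist for all $r$.

\begin{defi}
An element $c\in\Gamma$ is \emph{$r$-small} if $cp\ne p$ and there are points
\[
u_r<\dots<u_1<p<v_1<\dots<v_r
\]
in $B$ such that the sets $J_0=\{p\}$ and $J_k=[u_k,v_k]$ satisfy
\[
\gamma^{\pm1}J_k\subset J_{k+1}\quad\text{and}\quad c^{\pm1}J_k\subset J_{k+1}\qquad(0\le k<r).
\]
Passing to the inverse if necessary, we always assume $cp>p$.
\end{defi}

\subsection{Gauges and their signs}

For integers $i,j\ge0$, let $\delta(i,j)$ be the least $h\geq0$ with $\lfloor i/2^h\rfloor=\lfloor j/2^h\rfloor$. Thus the smallest dyadic block of integers containing $i$ and $j$ has $2^{\delta(i,j)}$ elements. For $i\le j\le k$ we have
\begin{equation}\label{eq delta}
\delta(i,k)=\max\{\delta(i,j),\delta(j,k)\},\qquad \delta(i,j)\neq\delta(j,k)\ \text{ unless } i=k.
\end{equation}
The second assertion holds because $j$ cannot lie in both halves of a block.

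Fix a $1$-small element $c$, and a compact interval $J\subset B$ with $c^{\pm1}p$ in its interior. A \emph{gauge of size $N$ on $J$} is a family $(F_x)_{x\in\Gamma}$ of non-decreasing maps $J\to\{0,\dots,N\}$, depending on $\Phi$, such that typically
\begin{itemize}
\item[(G1)] $F_{xg}(y)=F_x(gy)$ for $g\in\{\gamma,c\}$ and all $y\in J\cap g^{-1}J$;
\item[(G2)] $F_x(p)<F_x(cp)$.
\end{itemize}
The basic example is the \emph{counting gauge}
\[
F_x(y)=\#\{z\in\Phi p: z\le xy\}.
\]
It has size $|\Phi|$, is defined on all of $\R$, and satisfies $F_{xg}=F_x\circ g$ for all $x,g\in\Gamma$. Condition (G2) holds whenever $xc\in\Phi$.

Given a gauge, put $\delta_x(y,y')=\delta(F_x(y),F_x(y'))$. This number does not decrease when the interval $[y,y']$ is enlarged. The \emph{sign} $\sigma(x)$ is $+$ if $\delta_x(c^{-1}p,p)<\delta_x(p,cp)$, and $-$ otherwise.

\begin{lem}\label{lem sign}
Fix $u<p<v$ in $J$. The following hold typically.
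\begin{itemize}
\item[(a)] $\delta_x(u,p)<\delta_x(p,v)$ if $\sigma(x)=+$, and $\delta_x(u,p)>\delta_x(p,v)$ if $\sigma(x)=-$.
\item[(b)] $\sigma(x\gamma)=\sigma(xc)=\sigma(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $J=[\alpha,\beta]$. Choose $j$ so large that $\alpha'=\gamma^{-j}\alpha$ is larger than $u$ and $c^{-1}p$, and $\beta'=\gamma^j\beta$ is smaller than $v$ and $cp$. Put
\[
A=\{x:\delta_x(\alpha',p)<\delta_x(p,\beta)\},\qquad A'=\{x:\delta_x(\alpha,p)<\delta_x(p,\beta')\}.
\]
Both $\{x:\sigma(x)=+\}$ and $\{x:\delta_x(u,p)<\delta_x(p,v)\}$ contain $A'$ and are contained in $A$. By (G1), typically $x\in A'$ if and only if $x\gamma^j\in A$. So \eqref{eq folner} gives $\mathbb P(A\setminus A')\le C/n$, and the two sets typically agree. It remains to exclude equality. Typically
\[
F_x(p)=F_{x\gamma^j}(p)<F_{x\gamma^j}(cp)=F_x(\gamma^jcp)\le F_x(v),
\]
and then $\delta_x(u,p)\neq\delta_x(p,v)$ by \eqref{eq delta}.

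(b) For $\gamma$, apply (a) at $x\gamma$ to the pair $(\gamma^{-1}c^{-1}p,cp)$, and at $x$ to its image $(c^{-1}p,\gamma cp)$. By (G1) the two comparisons are typically the same.

For $c$, take $u$ slightly to the left of $p$ and $v$ slightly to the right of $cp$, so that $u,v,c^{-1}u,c^{-1}v\in J$. Suppose $\sigma(x)=-$ and $\sigma(xc)=+$. By (G1), and by (a) at $xc$ and at $x$, we typically get
\[
\delta_x(u,p)\le\delta_x(u,cp)<\delta_x(cp,v)\le\delta_x(p,v)<\delta_x(u,p),
\]
which is absurd. So typically $\sigma(x)=-$ implies $\sigma(xc)=-$. The probabilities of these two events differ by at most $C/n$, so the converse also holds typically.
\end{proof}

The two signs are symmetric. Reflect the line, replace $(\gamma,c)$ by $(\gamma^{-1},c^{-1})$, and replace $F_x$ by $2^L-1-F_x$, where $2^L>N$. The result is a gauge with the same function $\delta_x$, and typically with the opposite sign.

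\subsection{When small elements exist}

\begin{lem}\label{lem log}
Let $c$ be $r$-small, with intervals $J_k$, and let $2\le k\le r-4$. If there is a gauge of size $N$ on $J_{k+4}$, then there is a gauge of size $L=\lfloor\log_2N\rfloor+1$ on $J_k$.
\end{lem}

\begin{proof}
For $y\in J_k$ define
\[
F'_x(y)=\begin{cases}\delta_x(u_{k+2},y)&\text{if }\sigma(x)=+,\\ L-\delta_x(y,v_{k+2})&\text{if }\sigma(x)=-.\end{cases}
\]
These maps are non-decreasing, with values in $\{0,\dots,L\}$. By symmetry it suffices to check (G1) and (G2) for typical $x$ of sign $+$. By Lemma \ref{lem sign}(b), $xg$ then typically has sign $+$ for each fixed $g\in\langle\gamma,c\rangle$.

We first show that the reference point $u_{k+2}$ can be moved. The interval $[u_{k+1},u_k)$ contains a fundamental domain for $\gamma$ on $B^-$. It therefore contains a point $q=fp$ with $f=\gamma^ic^{-1}$ and $i\geq1$. For $y\in[u_{k+3},u_k]$, the points $\gamma^{-j}y$ with $j\ge0$ lie in $J_{k+3}$, and $f^{-1}y=c\gamma^{-i}y$ lies in $J_{k+4}$. So repeated use of (G1) typically gives $F_x(y)=F_{xf}(f^{-1}y)$ for all these $y$. Lemma \ref{lem sign}(a) at $xf$ now yields
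\[
\delta_x(u_{k+3},q)<\delta_x(q,u_k).
\]
Together with \eqref{eq delta}, this shows that typically
\begin{equation}\label{eq ref}
\delta_x(w,y)=\delta_x(q,y)\qquad\text{for all }w\in[u_{k+3},u_{k+1}],\ y\in J_k.
\end{equation}

Let $g\in\{\gamma,c\}$. The inclusions $gJ_{k+2}\subset J_{k+3}$ and $g^{-1}J_{k+1}\subset J_{k+2}$ give $gu_{k+2}\in[u_{k+3},u_{k+1}]$. Hence, typically, for all $y\in J_k\cap g^{-1}J_k$,
\[
F'_{xg}(y)=\delta_x(gu_{k+2},gy)=\delta_x(u_{k+2},gy)=F'_x(gy),
\]
where the middle equality is \eqref{eq ref}. This is (G1). Lemma \ref{lem sign}(a) gives $F'_x(p)=\delta_x(u_{k+2},p)<\delta_x(p,cp)\le F'_x(cp)$, which is (G2).
\end{proof}

\begin{prop}\label{prop small}
Theorem \ref{thm tower} holds if $\Gamma$ has $r$-small elements for every $r$.
\end{prop}

\begin{proof}
Fix $d\geq1$ and a $(4d+2)$-small element $c$. Start with the counting gauge on $J_{4d+2}$ and apply Lemma \ref{lem log} $d$ times. We obtain a gauge $(F_x)$ on $J_2$ of size $N_d$, where $N_0=|\Phi|$ and $N_{j+1}=\lfloor\log_2N_j\rfloor+1$.

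Call $x\in\Phi$ \emph{good} if $xc\in\Phi$ and $F_{xc}(p)>F_x(p)$. This holds typically. As $F_x(p)$ takes at most $N_d+1$ values, for every $x\in\Phi$ one of $x,xc,\dots,xc^{N_d}$ lies in $\Phi$ and is not good. Hence $1\le(N_d+1)C/n$, that is, $N_d\ge n/C-1$.

Since $N_j\ge2^{N_{j+1}-1}$, for large $n$ we have $N_{d-1}\ge2n$, and inductively $N_{d-1-j}\ge2\exp_j(n)$. So $|\Phi|\ge\exp_{d-1}(n)$, and $d$ was arbitrary.
\end{proof}

\subsection{When small elements do not exist}

We now let $r\geq1$ be the least integer for which there is no $r$-small element. From here on, $(F_x)$ is the counting gauge. An open interval $W$ is \emph{wandering} if $tW\cap W=\emptyset$ for all $t\in\Gamma_p\setminus\{1\}$.

\begin{lem}\label{lem wander}
Every non-empty open interval contains a non-empty wandering interval.
\end{lem}

\begin{proof}
By Lemma \ref{lem conj}, the interval meets a component $U$ of $\R\setminus\Sigma$. The group $\Gamma_p$ permutes these components, and the stabilizer $A$ of $U$ in $\Gamma_p$ acts freely on $U$. If $A$ is trivial or cyclic, every point of $U$ has a wandering neighborhood. If $A$ has a nowhere dense minimal set in $U$, the gaps of that set are wandering, and they are dense in $U$.

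By (D2), in the remaining case $A$ acts on $U$ as a dense group of translations. Choose $g$ with $gp\in U$, and non-trivial $t_j\in A$ tending to the identity on $U$. The elements $g^{-1}t_jg$ move $p$ and tend uniformly to the identity on a neighborhood of $p$. They are $r$-small for large $j$, a contradiction.
\end{proof}

Call a tuple $y_{-r}<\dots<y_r$ in $B$ \emph{admissible} if $y_0=p$ and $\gamma^{\pm1}[y_{-k},y_k]\subset[y_{-k-1},y_{k+1}]$ for $0\le k<r$. It is a \emph{valley} for $x$ if the $2r$ numbers $\delta_x(y_{i-1},y_i)$ are positive, strictly decrease until their minimum, and strictly increase after it. Monotone sequences are allowed.

\begin{lem}\label{lem valley}
There is a finite set $M\subset\Gamma p\cap B$ that typically contains an admissible valley for $x$.
\end{lem}

\begin{proof}
For any finite $M\subset\Gamma p$, typically $xM\subset\Phi p$, and then $F_x$ is strictly increasing on $M$. For $r=1$ it is thus enough, by \eqref{eq delta}, to take $p$ and one point of its orbit in each of $B^\pm$.

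Let $r\ge2$, so that there is a $1$-small element $c$. Take $R\geq r$ so large that every two-coloring of the triples of an $R$-element set has a monochromatic subset with $r+1$ elements. Put $z_i=\gamma^icp$ and
\[
M=\{\gamma^{-i}c^{-1}p:0\le i\le R\}\cup\{p\}\cup\{z_i:0\le i\le R\}.
\]
Every increasing $(2r+1)$-tuple in $M$ with middle term $p$ is admissible. We use Lemma \ref{lem sign} on an interval $J$ with $M$ in its interior. By symmetry we may consider a typical $x$ of sign $+$.

For $1\le i\le R$, the element $x\gamma^ic$ also has sign $+$. Apply Lemma \ref{lem sign}(a) there, with $u=c^{-1}p$ and with $v>p$ so close to $p$ that $\gamma^icv\le z_{i-1}$. We get $\delta_x(p,z_i)<\delta_x(z_i,z_{i-1})$. Combining this with Lemma \ref{lem sign}(a) at $x$, we find
\begin{equation}\label{eq right}
\delta_x(\min M,p)<\delta_x(p,z_R)<\delta_x(z_R,z_{R-1})<\dots<\delta_x(z_1,z_0).
\end{equation}

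Next, color each triple $w<w'<w''$ in $M\cap B^-$ according to which of $\delta_x(w,w')$ and $\delta_x(w',w'')$ is larger. We obtain $w_1<\dots<w_{r+1}<p$ such that the numbers $\delta_x(w_i,w_{i+1})$ are strictly monotone. Consider the tuple
\[
w_1<\dots<w_r<p<z_R<\dots<z_{R-r+1}.
\]
Replacing $w_{r+1}$ by $p$ changes only the last of these numbers. It cannot decrease that number, and by \eqref{eq delta} it leaves it different from the preceding one. By \eqref{eq right}, the subsequent numbers are larger and increasing. So the tuple is a valley.
\end{proof}

\begin{lem}\label{lem same}
Let an admissible tuple $(y_i)$ be a valley for both $x$ and $x'$, with $\delta_x(y_{i-1},y_i)=\delta_{x'}(y_{i-1},y_i)$ for all $i$. Let $j$ be the index at which these numbers are smallest. If the intervals $[F_x(y_{j-1}),F_x(y_j)]$ and $[F_{x'}(y_{j-1}),F_{x'}(y_j)]$ intersect, then $x^{-1}x'\in\Gamma_p$.
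\end{lem}

\begin{proof}
Let $D_i$ be the smallest dyadic block containing $F_x(y_{i-1})$ and $F_x(y_i)$. Consecutive blocks intersect, so they are nested. Since the tuple is a valley, they all contain $D_j$. They are therefore determined by $D_j$ and their sizes. The blocks $D_j$ for $x$ and for $x'$ have the same size and intersect, so they are equal. Hence all the $D_i$ are the same for $x$ and $x'$.

Let $\nu_i$ be the first integer of the second half of $D_i$. For $|i|<r$ we have
\[
F_x(y_{i-1})<\nu_i\le F_{x'}(y_i)<\nu_{i+1}\le F_x(y_{i+1}),
\]
and thus $xy_{i-1}<x'y_i<xy_{i+1}$. The same holds with $x$ and $x'$ exchanged. If $x^{-1}x'$ moved $p$, it would be $r$-small with $J_k=[y_{-k},y_k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tower}]
By Proposition \ref{prop small}, we may assume that we are in the situation of this subsection. Let $M$ be as in Lemma \ref{lem valley}, let $I=[\min M,\max M]$, and put $\Delta(x)=\delta_x(\min M,\max M)$. In each component of $I\setminus M$, choose a wandering interval by Lemma \ref{lem wander}. By proximality, there is a finite set $E\subset\Gamma$ such that each chosen interval contains $gI$ for some $g\in E$.

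We claim that for all integers $h,\ell\ge1$,
\begin{equation}\label{eq rec}
\mathbb P(\Delta\le \ell)\le C\Big(\frac1n+\frac{\ell^{2r}}{2^h}+\mathbb P(\Delta\le h)\Big),
\end{equation}
with $C$ independent of $h$ and $\ell$.

Consider the elements $x\in\Phi$ that have an admissible valley in $M$, satisfy $\Delta(x)\le \ell$, and satisfy $\Delta(xg)>h$ for all $g\in E$. By Lemma \ref{lem valley} and \eqref{eq folner}, it suffices to show that their number is at most $C\ell^{2r}2^{-h}|\Phi|$. Choose a valley $(y_i)$ for each of them, and sort them according to this tuple and the numbers $\delta_x(y_{i-1},y_i)$. There are at most $C\ell^{2r}$ classes.

Fix a class, with minimum at the index $j$. Choose a wandering interval $W$ and $g\in E$ with $gI\subset W\subset(y_{j-1},y_j)$. For $x$ in the class, the inequality $\Delta(xg)>h$ gives a multiple $\nu(x)$ of $2^h$ with
\[
F_{xg}(\min M)<\nu(x)\le F_{xg}(\max M).
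\]
Thus $\nu(x)$ lies in $[F_x(y_{j-1}),F_x(y_j)]$, and the $\nu(x)$-th point of $\Phi p$ lies in $xW$. If $\nu(x)=\nu(x')$, then $x^{-1}x'\in\Gamma_p$ by Lemma \ref{lem same}, and $xW$ meets $x'W$. As $W$ is wandering, $x=x'$. So the class has at most $2^{-h}|\Phi|$ elements, which proves \eqref{eq rec}.

To start the recursion, choose $a$ with $ap\in M\cap B^+$. The $2^h$ points $x\gamma^iap$ with $0\le i<2^h$ are distinct and lie in $x(\min M,\max M]$. If $\Delta(x)\le h$, they cannot all belong to $\Phi p$. So \eqref{eq folner} gives
\[
\mathbb P(\Delta\le h)\le C4^h/n.
\]

Put $h_0=\lfloor\frac14\log_2n\rfloor$ and $h_{k+1}=\lfloor2^{h_k/(4r)}\rfloor$. Then $\mathbb P(\Delta\le h_0)\le C/\sqrt n$ and $h_{k+1}^{2r}2^{-h_k}\le2^{-h_k/2}$. By \eqref{eq rec} and induction, for each fixed $k$ the probability $\mathbb P(\Delta\le h_k)$ tends to $0$ as $n\to\infty$, uniformly in $\Phi$. For large $n$, some $x$ therefore has $\Delta(x)>h_k$, which forces $|\Phi|\ge2^{h_k}$.

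Finally, $h_1$ grows like a positive power of $n$. So $h_2\ge n^2$ for large $n$, and inductively $h_{d+2}\ge\exp_d(n)^2$ for large $n$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Call a group \emph{tame} if it has no free subgroup and none of its finitely generated subgroups has a cusped quotient. By Proposition \ref{prop cusp}, the space of left-orderings of a tame group is finite or has no isolated points. It remains to prove that every group in $\mathcal C$ is tame.

The group $\PP$ is tame by \S\ref{sec F}. A finitely generated group with moderate F\o lner function is amenable, so it has no free subgroup. It is tame by \S\ref{sec folner} and Theorem \ref{thm tower}.

The absence of free subgroups is preserved by subgroups, quotients, extensions and directed unions, hence by (i)--(iii). Tameness clearly passes to subgroups, quotients and directed unions. For the other operations, let $H\le G$ be finitely generated, and suppose that $\pi:H\to\Gamma$ is a cusped quotient. In each case $\Gamma$ has no free subgroup, so \S\ref{sec nofree} applies.

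\begin{itemize}
\item \textbf{Case 1.} \emph{$G=G_1\times G_2$ with both factors tame.} The normal subgroups $\pi(H\cap G_1)$ and $\pi(H\cap G_2)$ commute. By Corollary \ref{cor normal}, one of them is trivial. So $\Gamma$ is a quotient of a finitely generated subgroup of one factor, a contradiction.

\item \textbf{Case 2.} \emph{$G/N$ is tame, and $N$ has a series $(N_\lambda)$ as in (ii).} Suppose $\pi(H\cap N)\ne\{1\}$, and let $\lambda$ be the least ordinal with $\pi(H\cap N_\lambda)\neq\{1\}$. It is a successor, and this normal subgroup of $\Gamma$ is a quotient of a subgroup of $N_\lambda/N_{\lambda-1}$. It has no free subsemigroup, against Corollary \ref{cor normal}. So $\pi$ factors through the image of $H$ in $G/N$, a contradiction.

\item \textbf{Case 3.} \emph{$N$ is tame and $G/N$ is a torsion group.} The normal subgroup $\pi(H\cap N)$ contains a positive power $\gamma^k$, which is parabolic. By Lemma \ref{lem conj}, there are conjugates $a,b$ of $\gamma^{\pm k}$ with $ap\in B^+$ and $bp\in B^-$. By Lemma \ref{lem sub}, the group $\langle\gamma^k,a,b\rangle$ has a cusped quotient. It is the image of a finitely generated subgroup of $N$, a contradiction.
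\end{itemize}

So every group in $\mathcal C$ is tame. When $G$ is countable and $\LO(G)$ is infinite, this space is compact, metrizable, totally disconnected and without isolated points, hence a Cantor set. \hfill$\square$

\end{document}
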